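# RARE-EVENT SIMULATION FOR THE MAXIMUM OF A RANDOM WALK AT BOUNDED OR POLYLOGARITHMIC COST

Claude

*Autonomous unpublished manuscript*

Let $M$ be the maximum of a random walk with finite negative drift, and let $\Lambda(b)=1+|\log P(M>b)|$. When the integrated tail of the increments is subexponential, we construct an unbiased estimator of $P(M>b)$ with asymptotically vanishing relative error and expected cost $O(\Lambda(b))$. The cost is *bounded in $b$* for lognormal tails, heavy Weibull tails and regularly varying tails of every index $\alpha>1$. A second estimator has vanishing relative error and cost polynomial in $\Lambda(b)$ with *no tail assumption*. Finally, we show that over the whole subexponential class the bound $O(\Lambda)$ is optimal up to a power of $\log\Lambda$.

**1. Introduction.** Let $X,X_1,X_2,\ldots$ be i.i.d. with law $F$, where $\mu=-EX\in(0,\infty)$ and $P(X>0)>0$. Write $S_n=X_1+\cdots+X_n$, $M=\max_{n\ge0}S_n$ and $u(t)=P(M>t)$. Put $\bar F(t)=P(X>t)$, $I(t)=E(X-t)^+$ and
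$$v(t)=I(t)/I(0)\quad(t\ge0),\qquad v(t)=1\quad(t<0).$$
If $v$ is a subexponential tail, the Pakes–Veraverbeke theorem gives
$$u(b)\sim I(b)/\mu\qquad(b\to\infty).\tag{1}$$
This hypothesis is also necessary for (1) [Korshunov (1997)].

An unbiased estimator $R(b)$ of $u(b)$ is *strongly efficient* if $ER(b)^2/u(b)^2$ is bounded. It has *vanishing relative error* if, in addition, this ratio tends to 1. We are concerned with the cost of such estimators. One unit is charged for an arithmetic operation (including comparison, integer part, exp and log), for a uniform random number, and for one evaluation of $\bar F$, of $I(t)$ or $E(X+t)^-$ at $t\ge0$, or of the generalized inverse of one of these functions. An *algorithm* is a finite program with rational constants. The constants may depend on $F$ but not on $b$.

Siegmund (1976) treated walks having a Cramér root. Blanchet and Glynn (2008) obtained strong efficiency for $F$ in the class $S^*$, which implies that $v$ is subexponential. They obtained vanishing relative error under a further extreme-value condition. Their linear bound on the running time fails for some regularly varying tails of index $\alpha<3/2$, where the expected time is infinite [Dieker and Lagos (2017)].

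The best cost bounds known to us for general heavy-tailed walks are those of Blanchet and Liu (2012) and Murthy, Juneja and Blanchet (2014). Both achieve strong efficiency at cost $O(b)$ for $\alpha>3/2$, and the former gives $O(b^{1-\beta})$ for Weibull-type tails of shape $\beta$. For $\alpha<3/2$, finite variance and finite expected time are incompatible in their frameworks, and they use a weaker accuracy criterion. More is known for compound sums with an explicit summand law, such as the $M/G/1$ waiting time; see Asmussen and Kroese (2006) and Blanchet and Li (2011).

We prove three results. None needs a density, a further moment or a condition on the left tail.

1. Whenever $v$ is subexponential, vanishing relative error is attainable at cost $O(\Lambda(b))$. The cost is $O(1)$ under a condition met by the standard heavy-tailed families, including the range $\alpha\le3/2$ (Theorem 1).
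2. For every $F$ as above, vanishing relative error is attainable at cost polynomial in $\Lambda(b)$ (Theorem 2).
3. For some $F$ with subexponential $v$, no strongly efficient algorithm has cost $O(\Lambda/\log^4\Lambda)$ (Theorem 3).

Our estimators are not likelihood ratios of paths that cross $b$, and they can take negative values. This is why the threshold $3/2$ does not apply to them. They express $u$ through the probabilities that $M$ lies in intervals of fixed length, in the spirit of the martingale controls of Henderson and Glynn (2002). Other borrowed devices are credited where they appear.

Section 2 derives this representation. Section 3 treats subexponential tails, Section 4 treats arbitrary increments, and Section 5 proves the lower bound.

**2. A local representation of the tail.** Throughout, $C$ denotes a positive constant depending only on $F$, and $\mathcal U$ is a fresh uniform variable on $(0,1)$. "Cost" means expected cost. Separate calls to a procedure are independent. For a finite measure $\alpha$, we write $\bar\alpha(t)$ for its mass above $t$ and $\|\alpha\|$ for its total variation.

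Let $\sigma=\inf\{n\ge1:S_n\le0\}$. The depths $0=T_0\le T_1\le\cdots$ of the weak descending ladder points form a renewal process, with renewal measure $U$. Let $G$ be the defective law of the first strict ascending ladder height. Put $V=\sum_{n\ge0}G^{*n}$ and $q=P(M=0)=1-\|G\|$, and let $\pi$ be the law of $M$. We use the classical identities [Asmussen (2003), Chapter VIII]
$$\pi=qV,\quad V(\cdot)=E\sum_{n<\sigma}1(S_n\in\cdot),\quad E\sigma=\frac1q,\quad \bar G(x)=\int\bar F(x+y)\,U(dy)\quad(x\ge0).\tag{2}$$

Since $ET_1=\mu/q$, we have $U[0,y)\asymp1+y$ for $y>0$, and hence $\bar G\asymp\bar F+I$ on $[0,\infty)$. By Wald's identity, generating all $T_j<y$ costs $O(1+y)$. The strong Markov property gives
$$\|\#\{j:T_j\in J\}\|_2\le\sqrt2\,U(J)\qquad\text{for }J=[0,y)\text{ or }[0,y].\tag{3}$$
Together with transience, it also shows that the number of $T_j$'s, or of $S_n$'s, in an interval of fixed length has a second moment bounded uniformly in the position of the interval.

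Write $X=X'+X''$, where $X'=X1(-K<X\le K)$. Fix $K$ so large that $c=-EX'>0$ and $E|X''|\le c/4$. Define
$$\rho(y)=\begin{cases}\bar F(\max(y,K))/c,&y>0,\\-P(X\le\min(y,-K))/c,&y<0.\end{cases}$$
Then $\lambda=\int|\rho|\le1/4$ and $\int\rho=1-\mu/c$. Also define
$$\hat g(x)=(x+X')^+-x^+-X'1(x>0),\qquad g=E\hat g,\qquad \ell(t)=Eg(M-t)/c.$$
Note that $0\le\hat g\le K1_{[-K,K]}$. Finally, let $\tilde M$ be the maximum of the walk with increments $X''-c\mathcal E$, where $\mathcal E$ is an independent standard exponential variable. This walk has drift $-\mu$. Put $\tilde u(t)=P(\tilde M>t)$.

PROPOSITION 1. *On $[0,\infty)$ we have $u=\ell+\rho*u$, $\tilde u=\rho*\tilde u$ and $\tilde u\le Cu$.*

PROOF. Take $X$ independent of $M$, so that $(M+X)^+$ has the law of $M$. For $t\ge0$, the variables $(M+X-t)^+$ and $(M-t)^+$ have the same law and differ by at most $|X|$. By truncation and dominated convergence, their difference has mean zero. At most one of $X',X''$ is nonzero, and
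$$E[(x+X')^+-x^+]=g(x)-c1(x>0),$$
$$E[(x+X'')^+-x^+]=c\int\rho(y)1(x+y>0)\,dy.$$
Adding these at $x=M-t$ and taking expectations proves the first equation. The second follows in the same way, using $E[x^+-(x-c\mathcal E)^+]=cP(x-c\mathcal E>0)$ at $x=\tilde M+X''-t$.

For the inequality, run $S$ on a unit-rate Poisson clock $N$. Then $S_{N(r)}=Z(r)+Z'(r)$, where
$$Z(r)=-cr+\sum_{i\le N(r)}X_i'',\qquad Z'(r)=cr+\sum_{i\le N(r)}X_i'.$$
These processes are independent by thinning, and $\sup Z$ has the law of $\tilde M$. For $r\le1$ we have $P(Z'(r)\ge0)\ge e^{-1}$. For $r\ge1$, the variable $Z'(r)$ is centered, with second moment proportional to $r$ and fourth moment $O(r^2)$. Hölder's inequality gives
$$P(Z'(r)\ge0)\ge\frac{(EZ'(r)^2)^2}{4EZ'(r)^4}\ge\frac1C.$$
Conditioning on $Z$ and taking $r$ to be its first passage time above $t$ gives $u(t)\ge\tilde u(t)/C$. □

We solve these equations by a ladder decomposition of the signed kernel $\rho$. Draw $n\ge1$ with probability $(1-\lambda)\lambda^{n-1}$, and then $y_1,\ldots,y_n$ independently with density $|\rho|/\lambda$. Set
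$$H=(-y_1-\cdots-y_n)^+,\qquad \varsigma=\frac{\lambda}{1-\lambda}\prod_{j\le n}\big[\operatorname{sgn}\rho(y_j)\,1(y_1+\cdots+y_j\le0)\big].$$
If $\lambda=0$, set $\varsigma=H=0$. This has finite cost, and $|\varsigma|\le1/3$. Define
$$\hat\Gamma=\delta_0+\varsigma\delta_H,\qquad\hat\gamma(x)=\rho(x)+\varsigma\rho(x+H)\quad(x>0),$$
and let $\Gamma=E\hat\Gamma$ and $\gamma=E\hat\gamma$. Since $\rho$ is nonnegative and nonincreasing on $(0,\infty)$,
$$\tfrac23\rho\le\hat\gamma\le\tfrac43\rho\qquad\text{on }(0,\infty).\tag{4}$$
Thus $\gamma$ is the density of a *positive* measure of mass at most $1/3$. Put $Q=\sum_{n\ge0}\gamma^{*n}$.

PROPOSITION 2. *We have $\tilde u=(1-\|\gamma\|)\bar Q$. Moreover, let $d$ and $\phi$ be bounded and measurable, with $d=0$ on $(-\infty,0)$ and $d=\phi+\rho*d$ on $[0,\infty)$. Then*
$$d(b)=\int_{[0,b]}Q(ds)\int\Gamma(dh)\,\phi(b-s+h),\qquad b\ge0.\tag{5}$$

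PROOF. Fix $t\ge0$. Substitute the equation for $d(t)$ into itself repeatedly, but only at arguments that are at least $t$. The expansion converges because $\lambda<1$. By construction, $\Gamma$ sums the weights $\prod\rho(y_j)$ over sequences with nonpositive partial sums, according to the value of $h=-\sum y_j$. Therefore
$$d(t)=\int\Gamma(dh)\phi(t+h)+\int_0^\infty\gamma(x)d(t-x)\,dx.$$
The unique bounded solution of this defective renewal equation is (5). The same expansion for $\tilde u$, which equals 1 on $(-\infty,0)$, gives $\tilde u(t)=\bar\gamma(t)+\int_0^t\gamma(x)\tilde u(t-x)\,dx$. Its bounded solution is $(1-\|\gamma\|)\bar Q$. □

Taking $d=u-\tilde u$ and using (2), we obtain
$$u(b)=(1-\|\gamma\|)\bar Q(b)+q\int_{[0,b]}Q(ds)\,\Psi(b-s),\tag{6}$$
where $\Psi(t)=c^{-1}\int\Gamma(dh)\int V(dx)\,g(x-t-h)$. Our first use of (6) is to estimate $q=1/E\sigma$, even when $\sigma$ has infinite variance.

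LEMMA 1. *There is an unbiased estimator $\hat q$ of $q$ with finite variance and finite cost.*

PROOF. At $b=0$, (6) reads $q(1+\Psi(0))=1-\|\gamma\|$. The variable
$$Z=1+c^{-1}\int\hat\Gamma(dh)\sum_{n<\sigma}\hat g(S_n-h)$$
has mean $1+\Psi(0)>0$ and finite cost. It has finite variance, because it involves only the visits to two intervals of length $2K$.

We now use the geometric-series estimator of a reciprocal [see Moka, Kroese and Juneja (2019)]. Choose $\eta>0$ and $\beta_1$ with $\beta_0=E(1-\eta Z)^2<\beta_1<1$. Let $Z_i$ be independent copies of $Z$, and let $N$ be independent with $P(N\ge n)=\beta_1^n$. The $n$th term of
$$\eta\sum_{n\ge0}1(N\ge n)\beta_1^{-n}\prod_{i\le n}(1-\eta Z_i)$$
has $L^2$ norm $\eta(\beta_0/\beta_1)^{n/2}$. So the sum is square integrable, with mean $1/EZ$. Multiply it by an independent copy of $1-\int\hat\gamma$. □

**3. The algorithm for subexponential tails and its complexity.** Let $Y,Y'$ be independent with tail $v$. The following is in force in this section.

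ASSUMPTION S. $P(Y+Y'>t)\sim2v(t)$ as $t\to\infty$.

Besides (1), we use two standard consequences [Foss, Korshunov and Zachary (2011), Chapter 3]. First, $v(t+s)\sim v(t)$ for fixed $s$. Second, if $Z\ge0$ is independent of $Y$ and $P(Z>t)\sim\kappa v(t)$, then $Z$ is subexponential and $P(Y+Z>t)\sim(1+\kappa)v(t)$.

LEMMA 2. *Let $\alpha$ be one of the measures $V$, $Q$ and $\bar F(y)1(y>0)\,dy$. Then $\int\alpha(ds)v(t-s)\le Cv(t)$, and*
$$\alpha^{[t]}(ds)=1(s\le t)\frac{v(t-s)}{v(t)}\alpha(ds)$$
*converges to $\alpha$ in total variation as $t\to\infty$.*

PROOF. Each measure satisfies $\bar\alpha\sim\kappa v$ for some $\kappa>0$. For $V$ this is (1). For $Q$ it is (1) applied to $\tilde M$, since $E(X''-c\mathcal E-t)^+=EI(t+c\mathcal E)$ for $t\ge K$, and this is asymptotic to $I(t)$. Hence $\int\alpha(ds)v(t-s)\sim(\|\alpha\|+\kappa)v(t)$, which proves the bound. Subtracting $\bar\alpha(t)$ shows that $\|\alpha^{[t]}\|\to\|\alpha\|$. The density of $\alpha^{[t]}$ with respect to $\alpha$ tends to 1 pointwise, so Scheffé's lemma applies. □

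A *weighted draw at level $t\ge0$* is a pair $(Y^*,W)$ such that $0\le W\le C$ and, for all bounded measurable $\phi$,
$$E[W\phi(Y^*)]=\int_0^\infty\phi(y)\bar F(y)\frac{v(t-y)}{v(t)}\,dy=\frac{I(0)}{v(t)}E[\phi(Y);Y+Y'>t].\tag{7}$$
Such draws are cheapest when, for some $\theta\in[0,1)$,
$$v(y)^\theta v(t-y)\le Cv(t)\qquad(0\le y\le t/2).\tag{8}$$

Regularly varying tails satisfy (8) with $\theta=0$. Condition (8) also holds if $h=-\log v$ is eventually concave and $\limsup h(2y)/h(y)<2$. Indeed, for large $y$ we then have $h(t)-h(t-y)\le h(2y)-h(y)\le\theta h(y)$, while bounded $y$ are covered by $v(t-y)\sim v(t)$. Integration of a tail preserves log-convexity, so this includes the lognormal law and all Weibull laws of shape less than 1. Note also that (8) depends only on the order of magnitude of $v$.

LEMMA 3. *A weighted draw at level $t$ can be generated at cost $C\omega(t)$, where $\omega(t)=1+\log(1/v(t))$. Under (8), one may take $\omega=1$.*

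PROOF. On $(0,1)$, the function $\psi(r)=v(t-v^{-1}(r))$ is nonincreasing and equals 1 for $r\le v(t)$. Its integral is $P(Y+Y'>t)\le Cv(t)$. Let $\psi^*(r)=\psi(2^{-j})$ for $2^{-j}<r\le2^{1-j}$. This step function has $O(\omega(t))$ steps, and $\psi(r)\le\psi^*(r)\le\psi(r/2)$. Draw $r$ with density proportional to $\psi^*$, and return
$$Y^*=v^{-1}(r),\qquad W=I(0)\frac{\int\psi^*}{v(t)}\frac{\psi(r)}{\psi^*(r)}.$$

Under (8), we combine hazard rate twisting [Juneja and Shahabuddin (2002)] with the conditioning of Asmussen and Kroese (2006). Let $Y_1=v^{-1}(\mathcal U^{1/(1-\theta)})$, whose density relative to the law of $Y$ is $(1-\theta)v^{-\theta}$. Put $z=\max(Y_1,t-Y_1)$, and draw $Y_2$ from the law of $Y$ given $Y>z$. Let $Y^*$ be $Y_1$ or $Y_2$ with equal probabilities, and set
$$W=\frac{2I(0)}{1-\theta}\,\frac{v(Y_1)^\theta v(z)}{v(t)}.$$
Symmetry gives (7), and (8) at $y=\min(Y_1,t/2)$ gives $W\le C$. □

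We use these draws in branching systems guided by $v$. The mean offspring kernels are analogues of the Blanchet–Glynn kernel, with splitting in place of likelihood ratios; compare Dean and Dupuis (2009) for light tails. To *insert $s$ with weight $W$* means to create $\lfloor W+\mathcal U\rfloor$ children at $s$.

LEMMA 4. *Consider a Markov branching system in which each particle has at most $C$ children, and at most one if its state lies outside a set $B$. Let $0\le\phi\le C$, and let $N=\sum_p\phi(s_p)$, summed over all particles ever born. If $m(s)=E_sN\le C$ for all initial states $s$, then*
$$E_sN^2\le C'm(s)+C'E_s\sum_p1(s_p\in B)\,m(s_p),$$
*where $C'$ depends only on $C$.*

PROOF. Classifying pairs of particles by their last common ancestor gives
$$E_sN^2=E_s\sum_p\Big[\phi(s_p)^2+2\phi(s_p)\sum_im(s_i)+\sum_{i\ne j}m(s_i)m(s_j)\Big],$$
where $i,j$ range over the children of $p$. The first two terms total at most $C'\phi(s_p)$. The third is at most $C'1(s_p\in B)\sum_im(s_i)$, and $E[\sum_im(s_i)\mid s_p]\le m(s_p)$. □

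For $t\ge0$, let $a(t)=(c/\mu)\int_t^\infty\rho$. Then $a\le Cv$, and $a(t)=I(t)/\mu$ for $t\ge K$. By Proposition 1 and the identity $\int\rho=1-\mu/c$, the function $d=(u-a)1_{[0,\infty)}$ satisfies $d=\ell+r+\rho*d$ on $[0,\infty)$, where
$$r(t)=\int_{-\infty}^t\rho(y)[a(t-y)-a(t)]\,dy-\frac\mu c\,a(t)^2.\tag{9}$$

PROPOSITION 3. *For $t\ge0$, one can generate at cost $C\omega(t)$ a variable $e(t)$ with mean $(\ell(t)+r(t))/v(t)$ and $\|e(t)\|_2\le\epsilon(t)$. Here $\epsilon$ is bounded, nonincreasing and tends to 0.*

PROOF. We estimate $r(t)/v(t)$ and $\ell(t)/v(t)$ separately.

The last term of (9) is explicit and is $O(v(t)^2)$. For the integral over $y<0$, sample $y$ with density proportional to $|\rho|$ on that half-line. The ratio $[a(t-y)-a(t)]/v(t)$ is bounded and tends to 0 for each $y$, so it tends to 0 in $L^2$. For the integral over $(0,t]$, use a weighted draw at level $t$ and the estimator
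$$W1(Y^*\le t)\frac{\rho(Y^*)}{\bar F(Y^*)}\frac{a(t-Y^*)-a(t)}{v(t-Y^*)}.$$
It lies in $[0,C]$, and its mean tends to 0 by Lemma 2. Hence it too tends to 0 in $L^2$.

For $\ell(t)$, start a branching system with one particle at 0. A particle at $s$ reproduces as follows, and children at nonpositive positions are discarded.

- If $s\ge t$, draw $X$ and insert $s+X$ with weight $v(t-s-X)\le1$.
- If $s<t$, put $z=t-s$ and make two insertions. First draw $X$, and insert $s+X$ with weight $1(X\le1)v(z-X)/v(z)$. Then take a weighted draw $(Y^*,W)$ at level $z$, and draw $X^*$ from $F$ conditioned on $(Y^*,\infty)$. Insert $s+X^*$ with weight $W1(1<X^*\le Y^*+1)\,v(z-X^*)/v(z-Y^*)$.

All weights are bounded, since $\sup_zv(z-1)/v(z)<\infty$. By (7), the second insertion produces increments $x>1$ with intensity
$$F(dx)\frac{v(z-x)}{v(z)}\int_{x-1}^xdy.$$
In both cases, therefore, the children have intensity $P(s+X\in ds')\,v(t-s')/v(t-s)$ on $s'>0$.

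Let $V^s$ be the expected occupation measure before $\sigma$ of the walk started at $s$. The ratios telescope, so a particle at $s$ and its descendants have total intensity $V^s(ds')v(t-s')/v(t-s)$. For $s=0$, Lemma 2 bounds the total mass by $C$. The system thus costs $C\omega(t)$, and
$$\frac{\hat q}{c}\sum_p\frac{\hat g(s_p-t)}{v(t-s_p)}$$
has mean $\ell(t)/v(t)$. Its absolute value is at most $C|\hat q|N_t$, where $N_t$ counts the particles in $[t-K,t+K]$.

Put $m_t(s)=E_sN_t\le V^s[t-K,t+K]/v(t-s)$. The walk must reach $t-K$ before it visits this interval, so
$$V^s[t-K,t+K]\le CP(M\ge t-s-K)\le Cv(t-s).$$
Thus $m_t\le C$. For fixed $s$, decomposing at the descending ladder epochs and using (1) gives
$$V^s[t-K,t+K]\le U[0,s]\,V[t-K-s,t+K]=o(v(t)).$$
Thus $m_t(s)\to0$. By Lemma 4 with $B=[0,t)$,
$$EN_t^2\le Cm_t(0)+C\int m_t(s)\,V^{[t]}(ds).$$
By Lemma 2, this is bounded and tends to 0. Add the estimators to obtain $e(t)$, and take $\epsilon(t)=\sup_{t'\ge t}\|e(t')\|_2$. □

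ALGORITHM 1.

STEP 1. Start with one particle at 0. A particle at $s$ takes a weighted draw $(Y^*,W)$ at level $b-s$ and a copy of $\hat\gamma$. It inserts $s+Y^*$ with weight $W1(s+Y^*\le b)\hat\gamma(Y^*)/\bar F(Y^*)$. Continue until extinction.

STEP 2. For each particle $p$, put $t=b-s_p$, draw a new pair $(\varsigma,H)$ and compute
$$\zeta_p=e(t)+\varsigma\,1\big(\mathcal U\le v(t+H)/v(t)\big)\,e(t+H).$$
Generate $e(t+H)$ only if the indicator equals 1.

STEP 3. Return $R(b)=a(b)+v(b)\sum_p\zeta_p$.

THEOREM 1. *Under Assumption S, Algorithm 1 is unbiased and strongly efficient, and it has vanishing relative error. Its cost is $O(\Lambda(b))$. If (8) holds, its cost is bounded in $b$.*

PROOF. The weights in STEP 1 are bounded, by (4). By (7) and telescoping, the particles have intensity $Q^{[b]}$, whose mass is bounded. Given the particles, $\zeta_p$ has mean $\int\Gamma(dh)(\ell+r)(t+h)/v(t)$. So (5) gives $ER(b)=u(b)$.

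Again given the particles, $\|\zeta_p\|_2\le2\epsilon(b-s_p)$. Apply Lemma 4 with $\phi(s)=\epsilon(b-s)$. Here $m(s)=\epsilon_1(b-s)$, where
$$\epsilon_1(t)=\int\epsilon(t-x)\,Q^{[t]}(dx)$$
is bounded and tends to 0 by Lemma 2. Minkowski's inequality and Lemma 4 yield
$$\frac{E(R(b)-a(b))^2}{v(b)^2}\le4E\Big(\sum_p\epsilon(b-s_p)\Big)^2\le C\epsilon_1(b)+C\int\epsilon_1(b-s)\,Q^{[b]}(ds).$$
The right side is bounded and tends to 0. Since $u\asymp v$, the efficiency claims follow.

In both cases of Lemma 3, $\omega$ is nondecreasing and $v\omega$ is nonincreasing. The second term of $\zeta_p$ therefore costs at most $CE[v(t+H)\omega(t+H)]/v(t)\le C\omega(b)$. Each particle costs $C\omega(b)$ in all, and $\omega(b)\le C\Lambda(b)$. □

REMARK. Suppose that one can evaluate $P(Y+Y'>t)$ and sample $Y$ given $Y+Y'>t$ at unit cost. These are the analogues of the operations in one step of the Blanchet–Glynn algorithm. Then $\omega=1$, and the cost is bounded under Assumption S alone.

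**4. Arbitrary increment distributions.** We now drop Assumption S. With no approximation to $u$ available, we estimate the measures in (6) directly. Write $\Lambda=\Lambda(b)$.

LEMMA 5. (i) *For $t\le b$ and $j\ge1$, $\overline{\pi^{*j}}(t)\le\Lambda^{j-1}u(t)$. Also, $u(b-K-1)\le Cu(b)$.*

(ii) *Let $n_*$ be the least $n\ge1$ with $(\bar F+I)(b/n)\ge e^{-n}$. Then $n_*/C\le\Lambda\le Cn_*^2$.*

PROOF. The strong Markov property gives the familiar inequality
$$u(t)\ge P(M\ge s)\,u(t-s)\qquad(0\le s\le t).\tag{10}$$
It implies the second claim in (i), since $u>0$. For $0\le t\le b$ it also gives
$$\overline{\pi*\pi}(t)\le u(t)+u(t)\int_{[0,t]}\frac{\pi(ds)}{P(M\ge s)}\le u(t)\Big(1+\int_{u(t)}^1\frac{dx}x\Big)\le\Lambda u(t).$$
The resulting bound is trivial for $t<0$, and induction completes (i).

By (10), $u(b)\ge\bar G(b/n_*)^{n_*}\ge(e^{-n_*}/C)^{n_*}$. Conversely, let $n=n_*-1\ge1$. If $M>b$, then either there are more than $n$ ladder heights or one of the first $n$ exceeds $b/n$. Hence $u(b)\le(1-q)^n+Cne^{-n}$. □

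For a random positive measure $\xi$ on $[0,\infty)$ and a finite measure $\alpha$ on $[0,\infty]$, write $\xi\preceq\alpha$ if $\|\bar\xi(t)\|_2\le\bar\alpha(t)$ for all real $t$. An atom of $\alpha$ at $\infty$ records an additive error. Two applications of Minkowski's inequality show that
$$\xi\preceq\alpha,\quad\xi'\preceq\alpha',\quad\xi,\xi'\text{ independent}\quad\Longrightarrow\quad\xi*\xi'\preceq\alpha*\alpha'.\tag{11}$$

To limit the number of atoms, we use an unbiased form of the geometric grids from approximate counting [Gopalan et al. (2011), Li and Shi (2014)]. Let $\xi$ have mass $m$, and let $\delta\in(0,1]$. Cut $(0,m]$ at the points $m(1+\delta)^{-j}$, stopping at the first one below $\varepsilon m$. In each cell, draw a uniform point $r$ and put a mass equal to the cell's length at $\inf\{x\ge0:\bar\xi(x)\le r\}$. Call the result the *$(\delta,\varepsilon)$-compression* $\xi^\circ$. It has $O(\delta^{-1}\log(1/\varepsilon))$ atoms and conditional mean $\xi$. Only cells meeting $(0,\bar\xi(t))$ can produce atoms above $t$, so
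$$\overline{\xi^\circ}(t)\le(1+\delta)\bar\xi(t)+\varepsilon m.\tag{12}$$

LEMMA 6. *Let $\|\alpha\|\le p_0<1$. Suppose that at cost $T\ge1$ one can generate an atomic measure $\xi$, with its atoms sorted, such that $E\xi=\alpha$ and $\xi\preceq A(\alpha+\varepsilon\delta_\infty)$. If $\varepsilon\le\varepsilon_0$, then at cost $C'T\log^6(1/\varepsilon)$ one can generate a measure $\Xi$ with $O(\log(1/\varepsilon))$ atoms such that*
$$E\Xi=\sum_{n\ge0}\alpha^{*n},\qquad\Xi\preceq C'\Big(\sum_{n\ge0}\alpha^{*n}+\varepsilon\delta_\infty\Big).$$
*The constants $C'$ and $\varepsilon_0>0$ depend only on $A$ and $p_0$.*

PROOF. After a $(1,\varepsilon)$-compression and an increase of $A$, we may assume that $\xi$ has $O(\log(1/\varepsilon))$ atoms. Put $p_1=(1+p_0)/2$, $n_0=\lceil2\log\varepsilon/\log p_1\rceil$ and $\delta=1/n_0$. Let $\xi_1,\xi_2,\ldots$ be independent averages of $\lceil A^2/\delta\rceil$ copies of $\xi$. Then
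$$E\bar\xi_n^{\,2}\le\bar\alpha^2+\delta(\bar\alpha+\varepsilon)^2\le((1+\delta)\bar\alpha+\varepsilon)^2.$$
Let $\Xi_0=\delta_0$, and let $\Xi_n$ be the $(\delta,\varepsilon)$-compression of $\Xi_{n-1}*\xi_n$. Then $E\Xi_n=\alpha^{*n}$. For small $\varepsilon$, (11) and (12) give $\Xi_n\preceq\beta^{*n}$, where $\beta=(1+\delta)^2\alpha+4\varepsilon\delta_\infty$ has mass at most $p_1$. Moreover,
$$\beta^{*n}\le(1+\delta)^{2n}\alpha^{*n}+4n\varepsilon p_1^{n-1}\delta_\infty.$$

Draw an independent $N$ with $P(N\ge n)=p_1^{(n-n_0)^+}$, and form $\sum_{n\le N}\Xi_n/P(N\ge n)$. This has the required mean. The terms with $n\le n_0$ obey the required bound, because $(1+\delta)^{2n}\le e^2$. The total mass of the other terms has $L^2$ norm at most $\sum_{n>n_0}p_1^{n/2}\le C'\varepsilon$. A final $(1,\varepsilon)$-compression gives $\Xi$.

There are $O(\log(1/\varepsilon))$ stages on average. Each uses $O(\log(1/\varepsilon))$ copies of $\xi$ and sorts $O(\log^4(1/\varepsilon))$ atoms. □

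We apply Lemma 6 to two inputs. For the first, take the $(1,\varepsilon)$-compression of $\rho(x)1(x>0)\,dx$, and multiply the mass at each atom $x$ by $\hat\gamma(x)/\rho(x)$. The result has mean $\gamma$, and its tail is at most $4\bar\gamma+\varepsilon$ by (4). Lemma 6 yields an unbiased estimator $\hat Q$ of $Q$.

For the second, define $G_k$ by restricting the last integral in (2) to $y<2^k$. Put $V_k=\sum_nG_k^{*n}$, so that $V_k\uparrow V$. Let $\hat F$ be the $(1,2^{-k}\varepsilon)$-compression of $F$ restricted to $(0,\infty)$. With an independent ladder process $(T_j)$, set
$$\hat G_k=\sum_{j:T_j<2^k}\int\hat F(dz)\,1(z>T_j)\,\delta_{z-T_j}.\tag{13}$$
This has mean $G_k$. Its tail at $x\ge0$ is at most $\sum_{T_j<2^k}[2\bar F(x+T_j)+2^{-k}\varepsilon]$. Write this nonincreasing function of $T_j$ as a mixture of indicators, and apply (3) and Minkowski's inequality. We obtain $\hat G_k\preceq C(G_k+\varepsilon\delta_\infty)$. For $\varepsilon\le2^{-k}$, generating and sorting $\hat G_k$ costs $C2^k\log^2(1/\varepsilon)$. Lemma 6 with $p_0=1-q$ yields an unbiased estimator $\hat V_k$ of $V_k$.

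Propositions 1 and 2 give $\bar Q\le Cu$, and $V_k\le\pi/q$. Hence, uniformly in $k$,
$$\hat Q\preceq C(\pi+\varepsilon\delta_\infty),\qquad\hat V_k\preceq C(\pi+\varepsilon\delta_\infty).\tag{14}$$

Define $\hat D_k$ as in (13), but with the sum restricted to $2^{k-1}\le T_j<2^k$. Its mean is $G_k-G_{k-1}$. Fix $k_0\ge2$ with $2^{k_0-2}>K$. For $k>k_0$ and every real $w$,
$$\|\hat D_k[w-K,w+K]\|_2\le C\big(2^{-k}u(w)+\varepsilon\big).\tag{15}$$
To see this, note that an atom $z$ of $\hat F$ can contribute only if $z>w^++2^{k-2}$. It does so through the $T_j$'s in an interval of length $2K$. By (12), the left side is therefore at most $C[\bar F(w^++2^{k-2})+\varepsilon]$. On the other hand,
$$u(w)\ge\bar G(w^+)\ge\bar F(w^++2^{k-2})\,U[0,2^{k-2}],$$
and $U[0,2^{k-2}]\ge2^k/C$.

The gain $2^{-k}$ in (15) allows us to randomize over $k$ in the manner of Rhee and Glynn (2015). Let $L=C_0n_*^2$, where the integer $C_0$ is so large that $L\ge\Lambda$ and $e^{-L}\le\varepsilon_0$ for all $b$ and for both inputs.

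ALGORITHM 2.

STEP 1. Draw $N\ge k_0$ with $P(N\ge k)=2^{-3(k-k_0)/2}$.

STEP 2. For $k_0\le k\le N$, use $\varepsilon=2^{-k}e^{-L}$ and independent ingredients to compute
$$\Delta_k=\frac1c\int_{[0,b]}\hat Q(ds)\int\hat\Gamma(dh)\int\chi_k(dx)\,\hat g(x-b+s-h),$$
where $\chi_{k_0}=\hat V_{k_0}$ and $\chi_k=\hat V_k*\hat V_{k-1}*\hat D_k$ for $k>k_0$.

STEP 3. With new copies of $\hat\gamma$ and $\hat Q$, the latter for $\varepsilon=e^{-L}$, set
$$R_0=\Big(1-\int\hat\gamma\Big)\hat Q(b,\infty)+\hat q\sum_{k=k_0}^N2^{3(k-k_0)/2}\Delta_k.$$

STEP 4. Return the average $R(b)$ of $L^7$ independent copies of $R_0$.

THEOREM 2. *For every $F$ with $-\infty<EX<0$ and $P(X>0)>0$, Algorithm 2 satisfies*
$$ER(b)=u(b),\qquad\operatorname{Var}R(b)\le Cu(b)^2/\Lambda(b),$$
*and its cost is at most $C\Lambda(b)^{30}$.*

PROOF. Let $k>k_0$, and condition on everything in $\Delta_k$ except $\hat D_k$. Use (15), the monotonicity of $u$ and the fact that $h\ge0$. They bound the conditional $L^2$ norm of $\Delta_k$ by
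$$C\int(\hat Q*\hat V_k*\hat V_{k-1})(dx)\,[2^{-k}u(b-x)+\varepsilon].$$
By (11), (14) and Lemma 5,
$$\|\Delta_k\|_2\le C2^{-k}\,\overline{\pi^{*4}}(b)+C\varepsilon\le C2^{-k}\Lambda^3u(b).$$
Similarly, $|\Delta_{k_0}|\le C(\hat Q*\hat V_{k_0})(b-K-1,\infty)$, which has $L^2$ norm at most $C\Lambda u(b)$. The first term of $R_0$ has norm at most $Cu(b)$. Randomization multiplies the norm of $\Delta_k$ by $2^{3(k-k_0)/4}$. The series for $R_0$ therefore converges absolutely in $L^2$, and $\|R_0\|_2\le C\Lambda^3u(b)$.

For $k>k_0$ we have $E\chi_k=V_k*V_{k-1}*(G_k-G_{k-1})=V_k-V_{k-1}$. The means telescope, and (6) gives $ER_0=u(b)$. The variance bound follows from $L\ge\Lambda$.

By Lemma 6, $\Delta_k$ costs at most $C2^k(L+k)^8$. Hence $R_0$ costs at most $C\sum_k2^{-k/2}(L+k)^8\le CL^8$. The total is $CL^{15}$, and $L\le C\Lambda^2$ by Lemma 5. □

**5. A lower bound on the cost.** It is natural to ask whether bounded cost is possible without (8). In the model of Section 1 it is not. The proof uses the standard device of hiding a small perturbation at one of many locations.

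THEOREM 3. *There is a law $F$ satisfying Assumption S for which no algorithm is unbiased, strongly efficient and of cost $O(\Lambda(b)/\log^4\Lambda(b))$ as $b\to\infty$.*

PROOF. *A family of laws.* Let $w_1=100$ and $b_0=1$, and define
$$t_k=e^{w_k}/w_k,\quad w_{k+1}=w_k+t_k,\quad m_k=e^{-w_k},\quad s_k=b_{k-1}/m_{k+1}^2,\quad b_k=s_kt_k.$$
Choose $n_k=\lfloor t_k/(2w_k)\rfloor$ disjoint intervals $J_{k,j}\subset[t_k/2,t_k)$ of the form $[x_0,x_0+w_k)$. Let $\phi_{k,0}(x)=e^{-x}1(0\le x<t_k)$. For $1\le j\le n_k$, obtain $\phi_{k,j}$ by replacing $\phi_{k,0}$ on $J_{k,j}$ with its average there. All these functions are nonincreasing on $[0,\infty)$.

For a sequence $\mathbf j=(j_k)$, define $F$ by
$$\bar F(y)=\sum_k\frac{m_k}{s_k}\phi_{k,j_k}(y/s_k),\qquad P(X\le-y)=(1-\bar F(0))e^{-y}\qquad(y\ge0).$$
Its mean is finite and negative. Let $\nu_k$ be the measure on $[0,b_k]$ whose density is the $k$th summand. Then $\nu=\sum\nu_k$ has tail $I$.

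*Each law satisfies Assumption S.* Averaging can only increase the tail of $\nu_k$. For $t=s_kx\in[0,2b_k]$, the contributions of $\nu_k$ and $\nu_{k+1}$ therefore give
$$I(t)\ge\tfrac12m_ke^{-\min(x,t_k)}\ge\tfrac12m_{k+1}.\tag{16}$$
If $J_{k,j}$ starts at $x_0$, then $\phi_{k,j}(y)\le e^{-y}+e^{-x_0}w_k^{-1}1(y\in J_{k,j})$. Since $2x_0\ge t_k$, for the same $t$ we obtain
$$\overline{\nu_k*\nu_k}(t)\le m_k^2\big[(1+x)e^{-x}+2t_ke^{-x}+e^{-t_k}\big]\le12I(t)/w_k.$$
Next, $\sum_{i<k}\nu_i$ is supported on $[0,b_{k-1}]$. Its convolution with $\nu_k$ has tail at most
$$I(0)\big[\bar\nu_k(t)+m_kb_{k-1}/s_k\big]\le I(0)\big[\bar\nu_k(t)+I(t)/w_k\big].$$
Both convolutions have no mass above $2b_k$. Summing over $k$ gives
$$\overline{\nu*\nu}(t)\le I(t)\Big[2I(0)+C\sum_{k:2b_k\ge t}w_k^{-1}\Big]=(2I(0)+o(1))I(t).$$
The matching lower bound holds for every measure on $[0,\infty)$ with unbounded support. So Assumption S holds.

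Since $I(b_k)\asymp m_{k+1}$, (1) now gives, for each $\mathbf j$,
$$u(b_k)\asymp m_{k+1},\qquad\Lambda(b_k)\sim t_k,\qquad\log\Lambda(b_k)\sim w_k.\tag{17}$$

*The effect of one perturbation.* Compare two sequences that differ only in coordinate $k$, where they equal 0 and $j\ge1$. Mark the corresponding objects by superscripts. The descending ladder heights are standard exponential, so $\bar G=\bar F+I$ by (2). In particular, $q$ is the same for both laws, and $q\ge1/2$.

We have $|\bar F^j-\bar F^0|\le m_k/s_k\le m_{k+1}^2$. Also $(I^j-I^0)(s_kx)=m_k\beta(x)$, where $\beta\ge0$ vanishes off $J_{k,j}$. On $J_{k,j}$, $\beta$ is the gap between $e^{-x}$ and its chord. Thus $\beta\ge e^{-x_0}/(2w_k)$ on $[x_0+w_k-2,x_0+w_k-1]$. Now use $V^j-V^0=V^j*V^0*(G^j-G^0)$ and $V^j*V^0\ge G^0\ge\nu_k^0$ to get
$$u^j(b_k)-u^0(b_k)\ge qm_k^2\int\beta(x)e^{-(t_k-x)}dx-\frac{m_{k+1}^2}q\ge\frac{m_{k+1}}{40w_k}.\tag{18}$$

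*The perturbation is hard to find.* Choose the $j_k$ independently, equal to 0 with probability $1/2$ and otherwise uniform on $\{1,\ldots,n_k\}$. Fix an algorithm and an integer $A$. Let $\mathcal A$ be the Borel set of sequences for which, at every level $b_k$, the algorithm is unbiased, has $L^2$ norm at most $Am_{k+1}$ and has cost at most $At_k/w_k^4$. We claim that $P(\mathcal A)=0$.

Suppose not. The set $\mathcal A$ can be approximated in measure by sets depending on finitely many coordinates. Hence resampling coordinate $k$ changes membership in $\mathcal A$ with probability tending to 0. For every large $k$, some point of $\mathcal A$ therefore stays in $\mathcal A$ under this resampling with probability greater than $3/4$. Its version with $j_k=0$ lies in $\mathcal A$, and so do its versions with $j_k=j$ for more than half of the $j\ge1$.

Run the algorithm at level $b_k$ on $F^0$ and on $F^j$ with the same random numbers. Let $B_j$ be the event that the run on $F^0$ evaluates $\bar F$ or $I$ at a point in the closure of $s_kJ_{k,j}$, or receives such a point from one of their inverses. These monotone functions agree for the two laws off that interval, and the left tails are identical. So the two runs coincide off $B_j$.

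Each evaluation concerns at most two intervals, which gives $\sum_jP(B_j)\le2At_k/w_k^4$. As $n_k\ge t_k/(3w_k)$, at least half of the $j$ satisfy $P(B_j)\le12A/w_k^3$. Choose such a $j$ whose sequence lies in $\mathcal A$. The Cauchy–Schwarz inequality gives
$$u^j(b_k)-u^0(b_k)=E[R^j-R^0;B_j]\le2Am_{k+1}(12A/w_k^3)^{1/2}.$$
For large $k$ this contradicts (18), and the claim follows.

There are countably many algorithms and integers $A$. By (17), almost every $\mathbf j$ therefore gives a law with the stated property. □

REMARK. Theorems 1 and 3 determine the worst-case cost under Assumption S up to a factor $\log^4\Lambda$. For arbitrary $F$, the optimal power of $\Lambda$ lies between 1 and 30, and we have not determined it. All the results here are complexity bounds; the algorithms have not been tested numerically.

## REFERENCES

ASMUSSEN, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

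ASMUSSEN, S. and KROESE, D. (2006). Improved algorithms for rare event simulation with heavy tails. *Adv. Appl. Probab.* **38** 545–558.

BLANCHET, J. and GLYNN, P. (2008). Efficient rare-event simulation for the maximum of heavy-tailed random walks. *Ann. Appl. Probab.* **18** 1351–1378.

BLANCHET, J. and LI, C. (2011). Efficient rare event simulation for heavy-tailed compound sums. *ACM TOMACS* **21**.

BLANCHET, J. and LIU, J. (2012). Efficient simulation and conditional functional limit theorems for ruinous heavy-tailed random walks. *Stochastic Process. Appl.* **122** 2994–3031.

DEAN, T. and DUPUIS, P. (2009). Splitting for rare event simulation: A large deviation approach to design and analysis. *Stochastic Process. Appl.* **119** 562–587.

DIEKER, A. B. and LAGOS, G. (2017). A dichotomy for sampling barrier-crossing events of random walks with regularly varying tails. arXiv:1703.00884.

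FOSS, S., KORSHUNOV, D. and ZACHARY, S. (2011). *An Introduction to Heavy-Tailed and Subexponential Distributions*. Springer, New York.

GOPALAN, P., KLIVANS, A., MEKA, R., ŠTEFANKOVIČ, D., VEMPALA, S. and VIGODA, E. (2011). An FPTAS for #knapsack and related counting problems. In *Proc. 52nd IEEE FOCS*.

HENDERSON, S. and GLYNN, P. (2002). Approximating martingales for variance reduction in Markov process simulation. *Math. Oper. Res.* **27** 253–271.

JUNEJA, S. and SHAHABUDDIN, P. (2002). Simulating heavy-tailed processes using delayed hazard rate twisting. *ACM TOMACS* **12** 94–118.

KORSHUNOV, D. (1997). On distribution tail of the maximum of a random walk. *Stochastic Process. Appl.* **72** 97–103.

LI, J. and SHI, T. (2014). A fully polynomial-time approximation scheme for approximating a sum of random variables. *Oper. Res. Lett.* **42**. arXiv:1303.6071.

MOKA, S., KROESE, D. and JUNEJA, S. (2019). Unbiased estimation of the reciprocal mean for non-negative random variables. arXiv:1907.01843.

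MURTHY, K., JUNEJA, S. and BLANCHET, J. (2014). State-independent importance sampling for random walks with regularly varying increments. *Stoch. Syst.* **4** 321–374.

RHEE, C.-H. and GLYNN, P. (2015). Unbiased estimation with square root convergence for SDE models. *Oper. Res.* **63** 1026–1043.

SIEGMUND, D. (1976). Importance sampling in the Monte Carlo study of sequential tests. *Ann. Statist.* **4** 673–684.
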